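\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\SSS}{{\mathcal S}}
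\newcommand{\MMM}{{\mathcal M}}
\newcommand{\aaa}{{\mathfrak a}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title{Exceptional divisors of plt blow-ups of terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
We determine which log surfaces are exceptional divisors of plt
blow-ups of three-dimensional terminal singularities. Prokhorov posed
this problem in the paper where plt blow-ups were introduced
\cite[Problem 2.5]{Pro}. He found two necessary conditions
\cite[3.3, 3.7]{Pro}, which are not sufficient even together
(Example~\ref{cubic}). Theorem~\ref{main} gives a necessary and
sufficient condition, both for log Del Pezzo surfaces and for
generically $\PP^1$-fibrations. The surface has to carry one of
finitely many polarizations for which certain local covers are
singularities of class T and certain inequalities of Reid--Tai type
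hold. All of this is computed on the surface. For instance, a Del Pezzo
surface with Du Val singularities occurs if and only if its canonical
class is numerically divisible as a Weil divisor
(Corollary~\ref{duval}).

The obvious threefold to try is the cone over the surface, but it does
not decide the question: the cone can have a crepant divisor over its
vertex although the surface does come from a terminal singularity
(Example~\ref{drop}). The main step is an existence theorem. The germs
of a plt blow-up at the points of its exceptional divisor can be
prescribed independently, to any finite order (Theorem~\ref{exist}).
Moreover, every plt blow-up deforms formally, with the same exceptional
divisor, to one whose germs are general. For general germs the
discrepancies are read off from Newton polyhedra
(Proposition~\ref{formula}).

Several ideas come from earlier work. The degeneration of a
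singularity to the cone over the exceptional divisor is used
systematically by Li and Xu \cite{LX}; we reverse it, by graded
deformation theory as in \cite{Pi}. The vanishing of obstructions is a
twisted form of the one proved by Hacking and Prokhorov for Del Pezzo
surfaces \cite{HP}. Koll\'ar and Mori globalized local deformations in
a similar way along extremal curves \cite[11.4]{KM92}. The computation
with weights follows Reid \cite[\S 4]{YPG}. For more on plt blow-ups
see \cite{Ku}. The classification of divisorial contractions to points
(see \cite{Ka}) concerns a different class of blow-ups: there the
total space is terminal, while here it need not even be canonical.

Our answer is a finite test and not a list, and it is confined to
dimension three. We make no progress on Shokurov's conjectures about
discrepancies and indices in higher dimensions.

\section{Preliminary results}
We work over $\CC$ and use the terminology of \cite{KM}. The
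\textit{log} discrepancy of a divisor $E$ is denoted by $A(E;X,D)$, or
by $A(E;X)$ if $D=0$.

\begin{definition}[{\cite[2.1]{Pro}}]
Let $(X\ni P)$ be a three-dimensional klt singularity. A projective
birational morphism $\pi\colon (Y,S)\to X$ with a single exceptional
divisor $S$, where $P\in\pi(S)$, is a \textit{plt blow-up} if $(Y,S)$
is plt and $-(K_Y+S)$ is $\pi$-ample.
\end{definition}

Put $a=A(S;X)>0$. Then $K_Y+S=\pi^*K_X+aS$. Hence $-S$ is $\pi$-ample,
$\pi$ is an isomorphism outside $S$, and for every $E$
\begin{equation}
\label{crepant}
A(E;X)=A(E;Y,S)+a\ord_E(S).
\end{equation}
The image $Z=\pi(S)$ is a point or a smooth curve \cite[2.11]{Pro},
and $(S,\Diff_S(0))$ is of the following kind.

\begin{definition}
Let $Z$ be a point or a smooth affine curve, with a marked point $o$.
A \textit{log Del Pezzo surface over $Z$} is a klt surface pair
$(S,\Delta)$, $\Delta=\sum(1-1/m_i)\Delta_i$ with integers $m_i\ge 2$,
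together with a contraction $S\to Z$ such that $-(K_S+\Delta)$ is ample
over $Z$. We shrink $Z$ around $o$ whenever convenient.
\end{definition}

Near any point $p$ the pair $(S,\Delta)$ is the quotient of $\CC^2$ by
a finite group $G_p\subset GL_2(\CC)$, with its branch divisor. These
charts form a smooth orbifold $\SSS$, and $K_\SSS=K_S+\Delta$. A line
bundle $M$ on $\SSS$ is the linear equivalence class of a
$\QQ$-divisor whose coefficients lie in $\frac1{m_i}\ZZ$ along
$\Delta_i$ and in $\ZZ$ elsewhere. One has
$H^j(\SSS,M)=H^j(S,\down{M})$.

\begin{definition}
A \textit{polarization} of $(S,\Delta)$ is a line bundle $L$ on $\SSS$
such that
\begin{enumerate}
\item the coefficient of $L$ along $\Delta_i$ is $c_i/m_i$ with
$(c_i,m_i)=1$;
\item $-(K_S+\Delta)\equiv aL$ over $Z$ for some rational $a>0$.
\end{enumerate}
\end{definition}

The cone $C(L)=\Spec\bigoplus_{k\ge0}H^0(\SSS,kL)$ is a klt threefold
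with a $\CC^*$-action whose fixed locus is $Z$ (cf. \cite{Ko}).

\begin{proposition}[{cf. \cite[\S 2.4]{LX}, \cite[\S 2]{LZ}}]
\label{graded}
Let $\pi\colon (Y,S)\to X$ be a plt blow-up with $X$ affine, and put
$\aaa_k=H^0(Y,-kS)$ and $\Delta=\Diff_S(0)$. Then $L=-S|_S$ is a
polarization of $(S,\Delta)$ with $a=A(S;X)$, and
$$
\bigoplus_{k\ge0}\aaa_k/\aaa_{k+1}\simeq
\bigoplus_{k\ge0}H^0(\SSS,kL).
$$
\end{proposition}

In the references $Z$ is a point, but the argument does not use this.
The sheaf $\OOO_Y(-kS)/\OOO_Y(-(k+1)S)$ is Cohen--Macaulay and agrees
with $\OOO_S(\down{kL})$ in codimension one by \cite[3.9]{Sh}, and
$R^1\pi_*\OOO_Y(-kS)=0$ for $k\ge0$ by Kawamata--Viehweg vanishing. We
call $(S,\Delta,L)$ the \textit{type} of the blow-up.

\begin{theorem}[{\cite[6.4]{YPG}}]
\label{elephant}
If $(X\ni P)$ is a three-dimensional terminal singularity, then a
general divisor $D\in|-K_X|$ through $P$ is smooth or Du Val at $P$.
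\end{theorem}

A quotient surface singularity is \textit{of class T} if it has a
$\QQ$-Gorenstein smoothing. We include smooth points in this class.

\begin{theorem}[{\cite[3.10]{KSB}}]
\label{classT}
The singularities of class T are the smooth points, the Du Val points,
and the quotients $\{xy=z^{dn}\}/\ZZ_n(1,-1,c)$ with $n\ge2$ and
$(c,n)=1$.
\end{theorem}

\begin{theorem}[{\cite{Ar}, \cite{St}}]
\label{approx}
Let $R$ be a finitely generated $\CC$-algebra, $I\subset R$ an ideal
and $n\ge1$. A solution of a finite system of polynomial equations over
$R$ in the $I$-adic completion of $R$ is congruent modulo $I^n$ to a
solution in an \'etale $R$-algebra $R'$ with $R'/IR'=R/I$.
\end{theorem}

\begin{lemma}[{cf. \cite[3.1]{HP}}]
\label{vanish}
Let $L$ be a polarization of $(S,\Delta)$.
\begin{enumerate}
\item If $M\equiv dL$ is a line bundle with $d\ge0$, then
$H^j(\SSS,M)=0$ for $j>0$.
\item $H^2(\SSS,\Theta_\SSS(kL))=0$ for $k\ge0$, where $\Theta$ is the
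tangent sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\down{M}\equiv K_S+(\Delta-\{M\})+(a+d)L$ and
$0\le\Delta-\{M\}\le\Delta$, so (i) is Kawamata--Viehweg vanishing.

Part (ii) is clear if $Z$ is a curve. If $Z$ is a point and (ii) fails,
Serre duality gives a non-zero map from the ample line bundle
$kL-K_\SSS$ to $\Omega^1_\SSS$. There is a generically finite
surjective morphism $S'\to\SSS$ from a smooth projective surface
\cite[2.6]{Vi}. Pulling back, we find a big line bundle inside
$\Omega^1_{S'}$. This contradicts Bogomolov's theorem \cite{Bo}.
\end{proof}

\section{Construction of plt blow-ups}
In this section and the next one, $(S,\Delta)$ is a log Del Pezzo
surface over $Z$ with a polarization $L$.

\subsection{Local groups}
\label{groups}
For $p\in S$ let $\psi$ be the character of $G_p$ such that the local
sections of $kL$ are the functions on $\CC^2$ of character $\psi^{-k}$.
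Put
$$
H_p=\ker\psi,\qquad G'_p=H_p\cap SL_2(\CC),\qquad
\Gamma_p=G_p/G'_p,\qquad \Sigma_p=\CC^2/G'_p.
$$
The group $\Gamma_p$ is abelian. Since $(c_i,m_i)=1$, the group $H_p$
contains no reflections. We call $p$ \textit{special} if $G'_p\ne1$.
There are finitely many special points, and we may assume that they lie
over $o$.

Let $p$ be special. Choose homogeneous $\Gamma_p$-semi-invariant
generators $x_1,x_2,x_3$ of the ring of $G'_p$-invariant polynomials,
of degrees $d_1,d_2,d_3$. Then $\Sigma_p=\{f=0\}$, where $f$ is a
semi-invariant Du Val polynomial of weighted degree $d<d_1+d_2+d_3$.
Let $s$ be a new variable of character $\psi$.

\begin{definition}
A \textit{local equation} at a special point $p$ is a semi-invariant
series $F_p=f+sg\in\CC[[x_1,x_2,x_3,s]]$. A plt blow-up of type
$(S,\Delta,L)$ \textit{has local equations} $F_p$ if the formal germ of
$(Y,S)$ at $p$ is
\begin{equation}
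\label{charts}
\begin{array}{ll}
(\{F_p=0\},\ \{s=0\})/\Gamma_p&\text{for special $p$,}\\
(\CC^2\times\CC_s,\ \{s=0\})/\Gamma_p&\text{for all other $p$.}
\end{array}
\end{equation}
\end{definition}

\begin{theorem}
\label{exist}
Every plt blow-up of type $(S,\Delta,L)$ has local equations.
Conversely, for any local equations $F_p$ at the special points and any
$n$, there is a plt blow-up of type $(S,\Delta,L)$ of an algebraic klt
singularity whose local equations are congruent to the $F_p$ modulo
$s^n$.
\end{theorem}

The theorem follows from \ref{rees}, \ref{extend} and \ref{algebraize}
below.

\subsection{The canonical cover of the cone}
Let $r$ be the index of $C(L)$ at $o$. After shrinking $Z$, a
homogeneous trivialization of $rK_{C(L)}$ defines the canonical cover
$V=\Spec B\to C(L)$. It is Gorenstein and has a single point
$\tilde o$ over $o$. The automorphisms of $V$ that lift elements of
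$\CC^*$ form a diagonalizable group
$$
1\longrightarrow\mu_r\longrightarrow T
\stackrel{\chi}{\longrightarrow}\CC^*\longrightarrow 1.
$$
A character $\lambda$ of $T$ has a degree in $\QQ$, normalized by
$\deg\chi=1$. The weight space $B_\lambda$ is zero if $\deg\lambda<0$,
and $B_{k\chi}=H^0(\SSS,kL)$.

Let $U\subset V$ be the preimage of $C(L)\setminus Z$. The variety
$C(L)\setminus Z$ is the coarse space of the $\CC^*$-torsor over $\SSS$
given by $L$, and this torsor has no stabilizers in codimension one. By
purity, $U$ is the coarse space of a $T$-torsor over $\SSS$. The
corresponding homomorphism $G_p\to T$ has kernel $G'_p$, because $H_p$
acts on the canonical cover through the determinant. So near the orbit
over $p$ we have
\begin{equation}
\label{slice}
U\simeq(\CC^2\times T)/G_p=(\Sigma_p\times T)/\Gamma_p.
\end{equation}
In particular, $U$ has hypersurface singularities along the orbits over
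the special points and is smooth elsewhere.

Functions of weight $\lambda$ on $U$ are sections of a line bundle on
$\SSS$ numerically equivalent to $(\deg\lambda)L$. Vector fields of
weight $k\chi$ are sections of an extension of $\Theta_\SSS(kL)$ by
$\OOO_\SSS(kL)$, since $G_p$ acts on $\CC^2\times T$ freely in
codimension one. By Lemma~\ref{vanish},
\begin{equation}
\label{van}
H^1(U,\OOO_U)_\lambda=0\quad(\deg\lambda\ge0),\qquad
H^2(U,\Theta_U)_{k\chi}=0\quad(k\ge0).
\end{equation}

\begin{definition}
Give $s$ the $T$-weight $-\chi$. A \textit{formal deformation} is a
compatible system of flat $T$-equivariant deformations $U_k$ of $U$
over $\CC[s]/(s^{k+1})$, $k\ge0$. A \textit{formal family} is such a
system over $\CC[\tau,s]/(s^{k+1})$, where $\tau$ is invariant and
$U_0=U\times\AA^1_\tau$.
\end{definition}

The projection of \eqref{slice} to $T/\Gamma_p$ extends equivariantly
to the germ of each $U_k$ along the orbit, because $T/\Gamma_p$ is
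smooth and $T$ is linearly reductive. Hence this germ is induced from a
$\Gamma_p$-equivariant deformation of $\Sigma_p$, whose parameter $s$
has character $\psi$. The latter is trivial if $p$ is not special, and
is given by a local equation otherwise. Thus the formal scheme
$\varinjlim U_k/T$ has the charts \eqref{charts}.

\begin{lemma}
\label{rees}
For a plt blow-up of type $(S,\Delta,L)$, the completion of $Y$ along
$S$ is $\varinjlim U_k/T$ for some formal deformation. The index of
$(X\ni P)$ is $r$.
\end{lemma}
\begin{proof}
Let $r'$ be the index, and assume that $X$ is affine and $r'K_X\sim0$.
Consider the flat family
$$
\mathcal X=\Spec\bigoplus_{k\in\ZZ}\aaa_ks^{-k}\longrightarrow\AA^1_s.
$$
Its central fiber is $C(L)$ by Proposition~\ref{graded}, and the
complement of this fiber is $X\times\CC^*$. So $\mathcal X$ is normal
and $r'K_{\mathcal X}$ has a homogeneous trivialization. Let
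$\mathcal V\to\mathcal X$ be the associated cyclic cover. By Inversion
of Adjunction $(\mathcal X,C(L))$ is plt, so the central fiber of
$\mathcal V$ is normal. It has a single point over $o$, because the
cover is totally ramified along $P\times\CC^*$. Hence it is the
canonical cover of $C(L)$, and $r'=r$; we take it for $V$. The action
of $\CC^*$ lifts to an action of $T$ on $\mathcal V$. Let $U_k$ be the
infinitesimal neighborhoods of $U$ in $\mathcal V$. The assertion about
$Y$ follows from $Y=\Proj\bigoplus_{k\ge0}\aaa_k$.
\end{proof}

\begin{proposition}
\label{extend}
Let $F_p\in\CC[\tau][[x,s]]$ be local equations at the special points,
depending on a parameter. Then there is a formal family with these
local equations. Any formal deformation with local equations
$F_p|_{\tau=0}$ can be prescribed as its fiber over $\tau=0$.
\end{proposition}
\begin{proof}
Suppose that $U_{k-1}$ has been constructed, together with
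identifications of its germs. Cover $S$ by affine open sets so that
each special point lies in exactly one of them. Their preimages
$U^\alpha\subset U$ are affine local complete intersections, so each
$U^\alpha_{k-1}$ has an equivariant lifting to order $k$. The classes
of such liftings form a torsor under
$H^0(U^\alpha,\mathcal T^1)_{k\chi}\otimes\CC[\tau]$, where
$\mathcal T^1=\mathcal Ext^1(\Omega^1_U,\OOO_U)$. The sheaf
$\mathcal T^1$ is supported on the singular orbits, and the same group
classifies the liftings of the germs along them. We can therefore
choose the liftings $U^\alpha_k$ with the prescribed germs.

The pairwise intersections are smooth and affine, so the chosen
liftings are isomorphic on them. The obstruction to choosing the
isomorphisms so that they satisfy the cocycle condition lies in
$H^2(U,\Theta_U)_{k\chi}\otimes\CC[\tau]$, which is zero by
\eqref{van}. This gives $U_k$.

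Now let the fiber over $\tau=0$ be prescribed. At order $k$ it and
$U_k|_{\tau=0}$ are locally isomorphic liftings of the same scheme.
They differ by a class in $H^1(U,\Theta_U)_{k\chi}$, and we make them
equal by regluing $U_k$ with this class. The two identifications of a
germ over $\tau=0$ then differ by an automorphism $1+s^k\xi$, where
$\xi$ is a vector field. We extend it constantly in $\tau$ to make them
agree, and the induction continues.
\end{proof}

\subsection{Global equations}
\label{equations}
Let $B^0\subset B$ be the part of degree zero. It is normal of
dimension $\le1$, hence smooth. Write $B=Q/(q_1,\dots,q_l)$ with
$Q=B^0[y_1,\dots,y_N]$, where the $y_i$ and $q_j$ are $T$-homogeneous
and $\deg y_i>0$. Let $\sum_je_{ij}q_j=0$ be homogeneous generators of
the relations among the $q_j$.

Consider a formal family. By \eqref{van} every element of $B$ extends
to all $U_k$. Hence $H^0(U_k,\OOO)$ is a flat deformation of $B[\tau]$.
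We lift $B^0$ and the $y_i$ equivariantly, and by flatness also the
equations and the relations. We obtain $T$-homogeneous series in $s$
over $Q[\tau]$,
\begin{equation}
\label{relations}
\Phi_j=q_j+s(\cdots),\qquad E_{ij}=e_{ij}+s(\cdots),\qquad
\sum_jE_{ij}\Phi_j=0.
\end{equation}
The degree of the coefficient of $s^k$ tends to infinity with $k$. So
we may put $s=1$ and regard $\Phi_j$ and $E_{ij}$ as
$\mu_r$-semi-invariant elements of $B^0[\tau][[y]]$. The same applies
to a formal deformation, without $\tau$. For the deformation of
Lemma~\ref{rees}, the fiber of $\mathcal V$ over $s=1$ is the canonical
cover of $X$, so the $\Phi_j$ are formal equations of this cover.

\begin{proposition}
\label{algebraize}
Given a formal deformation and an integer $n$, there is a plt blow-up
$(Y,S)\to X$ of type $(S,\Delta,L)$ with the same local equations
modulo $s^n$. Moreover, the canonical cover $\widetilde X$ of $X$ is
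given by equations congruent to the $\Phi_j$ modulo $(y)^n$, and
$\mu_r$ acts by the same character on local generators of
$\omega_{\widetilde X}$ and of $\omega_V$.
\end{proposition}
\begin{proof}
Let $R=Q^{\mu_r}=\bigoplus_{k\ge0}Q_{k\chi}$ and let $I\subset R$ be
the part of positive degree, so that $\Spec R/I=Z$. For every $\lambda$
the $R$-module $\bigoplus_{k\ge1}Q_{\lambda+k\chi}$ is finitely
generated. Express $\Phi_j-q_j$ and $E_{ij}-e_{ij}$ through generators
of these modules, with coefficients in the $I$-adic completion of $R$.
Since $Q$ is a finitely presented $R$-module, the relations
\eqref{relations} amount to a finite polynomial system over $R$.
Theorem~\ref{approx} gives semi-invariant elements $\Phi_j'$ and
$E'_{ij}$ of $Q\otimes_RR'$ which satisfy the same relations and agree
with $\Phi_j$ and $E_{ij}$ to any prescribed order.

Let $\widetilde X$ be defined by the $\Phi'_j$, and filter its
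coordinate ring by degree. Since all relations among the $q_j$ lift,
the associated graded ring is $B$. Restoring $s$, we get a flat
equivariant deformation of $V$, and so a formal deformation $U'_k$
which agrees with $U_k$ to the prescribed order. Near $\tilde o$ the
threefold $\widetilde X$ is normal and Gorenstein, and $\mu_r$ acts on
it freely in codimension one, because these properties hold for $V$.
The character on the fiber of the dualizing sheaf at the fixed point is
constant in the deformation.

Put $X=\widetilde X/\mu_r$. Near the image $P$ of $\tilde o$, the
structure sheaf is filtered by ideals $\aaa_k$ whose associated graded
ring is the finitely generated normal domain $\bigoplus H^0(\SSS,kL)$.
Therefore $Y=\Proj\bigoplus\aaa_k\to X$ is a blow-up with exceptional
locus $S$, and the completion of $Y$ along $S$ is $\varinjlim U'_k/T$.
So $(Y,S)$ has the charts \eqref{charts}. In them $\{s=0\}$ is a
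Cartier divisor with at worst a Du Val point. The group $\Gamma_p$ acts
freely in codimension one, because an element fixing a curve of
$\Sigma_p$ acts non-trivially on $s$. Thus $(Y,S)$ is plt,
$\Diff_S(0)=\Delta$ and $-S|_S=L$. Finally
$-(K_Y+S)|_S\equiv aL$ is ample over $Z$.
\end{proof}

\section{Discrepancies of general plt blow-ups}
\begin{definition}
\label{delta}
For a special point $p$, let $\MMM_p$ be the set of monomials in
$x_1,x_2,x_3,s$ which have the same $\Gamma_p$-character as $f$ and
which either are divisible by $s$, or involve only the $x_i$ and have
degree $d$. Let $N_p$ be the lattice of weights $w=(w_1,w_2,w_3,w_s)$
that are integral on the $\Gamma_p$-invariant Laurent monomials. Denote
by $w(\MMM_p)$ the least weight of a monomial in $\MMM_p$, and put
$$
\varphi(w)=w_1+w_2+w_3+aw_s-w(\MMM_p).
$$
Let $\delta_p$ be the minimum of $\varphi(w)$ over those $w\in N_p$
with positive entries for which $w(\MMM_p)$ is attained by at least two
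monomials.

If $p$ is not special, diagonalize $\Gamma_p$ on $\CC^2\times\CC_s$ and
define the lattice $N_p$ of weights $(w_1,w_2,w_s)$ in the same way.
Let $\delta_p$ be the minimum of $w_1+w_2+aw_s$ over the $w\in N_p$
with positive entries. Finally, put
$$
\delta(\Delta_i)=\min_{0<j<m_i}
\Bigl(\frac j{m_i}+a\Bigl\{\frac{-jc_i}{m_i}\Bigr\}\Bigr),\qquad
\delta(L)=\min_{i,\,p}\,\{a,\ \delta(\Delta_i),\ \delta_p\}.
$$
Here $p$ runs over the fiber over $o$, and $\Delta_i$ over the
components of $\Delta$ that meet this fiber.
\end{definition}

Among the points, only the singular points of $S$ and of $\Supp\Delta$
affect the minimum. Each $\delta_p$ is found by integer linear
programming in at most four variables.

We call a local equation $F$ \textit{non-degenerate} if its Newton
polyhedron is that of $\MMM_p$ and, for every weight $w$ with positive
entries, the initial form $F_w$ defines a smooth, possibly empty,
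hypersurface in the torus.

\begin{lemma}
\label{general}
The generators $x_i$ in \ref{groups} can be chosen so that the
following holds. A local equation $f+sg$ is non-degenerate as soon as a
certain finite set of coefficients of $g$ lies in a dense Zariski open
set.
\end{lemma}
\begin{proof}
Let $W$ be the span of the monomials in $\MMM_p$ not divisible by $s$.
The socle of the Jacobian algebra of $f$ has degree $3d-2\sum d_i<d$.
So every element of $W$ has the form $\sum\xi_i\,\partial f/\partial
x_i$, where $\xi_i$ has the same degree and character as $x_i$. Hence
the orbit of $f$ under graded equivariant changes of variables is open
in $W$, and we may assume that $f$ is a general element of $W$.

The Newton polyhedron of $\MMM_p$ has finitely many compact faces, each
with finitely many monomials. On a face whose monomials lie in $W$, the
condition holds by Bertini's theorem and the choice of $f$. Any other
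face contains a monomial of $sg$, whose coefficient is free. This
monomial does not vanish on the torus, so Bertini's theorem applies
again.
\end{proof}

From now on the $x_i$ are chosen in this way.

\begin{proposition}
\label{formula}
Let $(Y,S)\to X$ be a plt blow-up of type $(S,\Delta,L)$.
\begin{enumerate}
\item The minimum of $A(E;X)$ over the divisors $E$ whose center on $Y$
is $S$ or a curve in $S$ equals $\min_i\{a,\delta(\Delta_i)\}$.
\item If $p$ is not special, or if $F_p$ is non-degenerate, then the
minimum over the divisors with center $p$ equals $\delta_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
At a point that is not special, $(Y,S)$ is toric by \eqref{charts}. At
a general point of $\Delta_i$ it is the product of a line and
$(\CC^2,\{s=0\})/\ZZ_{m_i}(1,-c_i)$. So (i) and the first case of (ii)
follow from \eqref{crepant} and the toric formula for discrepancies.

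Let $p$ be special. Choose a subdivision of the positive orthant which
is regular for $N_p$ and on whose cones $w(\MMM_p)$ is linear. It
defines a toric modification of $\CC^4/\Gamma_p$. Let $Y^\sharp$ be the
proper transform of $Y$. An orbit lies over the origin exactly when the
relative interior of its cone consists of weights $w$ with positive
entries. The intersection of $Y^\sharp$ with such an orbit is given by
the initial form $(F_p)_w$. By non-degeneracy it is transversal, and it
is non-empty exactly when $w(\MMM_p)$ is attained at least twice.

Thus near the fiber over $p$ the threefold $Y^\sharp$ is smooth, and
the toric divisors cut out a simple normal crossing divisor $\sum D_j$
on it. Let $w^j$ be the primitive vector corresponding to $D_j$. On the
cover $\{F_p=0\}$, the divisor $K_Y+S$ is trivialized by the residue of
$$
\frac{x_1x_2x_3}{F_p}\cdot\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge
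\frac{dx_3}{x_3}\wedge\frac{ds}{s}.
$$
So the crepant pull-back of $K_Y+(1-a)S=\pi^*K_X$ is
$K_{Y^\sharp}+\sum(1-\varphi(w^j))D_j$. For a divisor $E$ with center
$p$, put $w=\sum\ord_E(D_j)w^j\in N_p$. This is one of the weights in
the definition of $\delta_p$, and
$$
A(E;X)=A\bigl(E;Y^\sharp,\textstyle\sum D_j\bigr)+\varphi(w)
\ge\varphi(w).
$$
Conversely, every primitive weight in that definition is realized, with
equality, by a weighted blow-up of a stratum of $\sum D_j$ lying over
$p$.
\end{proof}

\section{The terminal case}
\begin{theorem}
\label{main}
A log Del Pezzo surface $(S,\Delta)$ over a point or a curve is the
exceptional divisor $(S,\Diff_S(0))$ of a plt blow-up of a
three-dimensional terminal singularity if and only if it has a
polarization $L$ such that
\begin{enumerate}
\item $\CC^2/H_p$ is of class T for every point $p$ over $o$;
\item $\delta(L)>1$.
\end{enumerate}
More precisely, these conditions characterize the types $(S,\Delta,L)$
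of plt blow-ups of terminal singularities.
\end{theorem}

Condition (ii) includes $a>1$. The group $\Pic(\SSS)/\Pic(Z)$ is
finitely generated and its numerically trivial elements are torsion. So
only finitely many polarizations have to be tested.

We first explain the meaning of (i).

\begin{lemma}
\label{isolated}
If $Y\setminus S$ is smooth for a plt blow-up of type $(S,\Delta,L)$,
then condition \textup{(i)} holds. Conversely, if \textup{(i)} holds,
there is a plt blow-up of this type with non-degenerate local equations
such that $Y\setminus S$ is smooth over a neighborhood of $P$.
\end{lemma}
\begin{proof}
Write the chart \eqref{charts} at $p$ as $Y'/\Gamma_p$, and put
$\Gamma^0=H_p/G'_p$. The group $\Gamma_p/\Gamma^0$ acts faithfully on
$s$, so $Y'/\Gamma^0\to Y$ is \'etale outside $S$. The function $s$
makes $Y'/\Gamma^0$ a $\QQ$-Gorenstein deformation of $\CC^2/H_p$. If
$Y\setminus S$ is smooth, then this deformation is a smoothing, by
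generic smoothness. This proves the first assertion.

Assume (i). If $p$ is not special, then $H_p=1$ by
Theorem~\ref{classT}, and $Y\setminus S$ is smooth near $p$. If $p$ is
special, the same theorem shows that $\Gamma^0$ fixes $f$ and acts
freely on $\CC^3\setminus\{0\}$. So the character of $f$ is a power of
$\psi$, and $s^e\in\MMM_p$ for some $e\ge1$. Take for $F_p$ a general
polynomial local equation of large degree. It is non-degenerate by
Lemma~\ref{general}. It contains $s^e$, so $Y'$ does not contain the
$s$-axis, and $\Gamma^0$ acts freely on $Y'$ outside the origin. Since
the coefficient of $s^e$ is general, $Y'$ is smooth outside $\{s=0\}$
by Bertini's theorem. In other words, a power of $s$ lies in the ideal
generated by $F_p$ and its partial derivatives.

None of these three properties changes if $F_p$ is altered modulo $s^n$
with $n\gg0$. It remains to apply Theorem~\ref{exist}.
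\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i) and (ii), and take the blow-up given by
Lemma~\ref{isolated}. Near $P$ the threefold $X$ is smooth outside $Z$.
By Proposition~\ref{formula}, every divisor with center in $Z$ has log
discrepancy at least $\delta(L)>1$. So $X$ is terminal.

Conversely, let $(Y,S)\to X$ be a plt blow-up of type $(S,\Delta,L)$
with $X$ terminal. The singularity is isolated, so (i) holds by
Lemma~\ref{isolated}. Proposition~\ref{formula}(i) gives $a>1$ and
$\delta(\Delta_i)>1$. It remains to prove that $\delta_p>1$. The local
equations $F_p^0$ of $Y$ may be degenerate, so we deform them.

Choose local equations $F_p^1$ in the open sets of
Lemma~\ref{general}, and put
$$
F^\tau_p=(1-\tau)F_p^0+\tau F_p^1.
$$
These are non-degenerate for all but finitely many $\tau\in\CC$. By
Proposition~\ref{extend} they are the local equations of a formal
family whose fiber over $\tau=0$ is the formal deformation attached to
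$Y$. Let $\Phi^\tau_j$ be its global equations, as in \ref{equations},
and let $\widehat Q$ be the completion of $Q$ at $\tilde o$. It is a
power series ring, say in $m$ variables, and the coefficients of the
$\Phi_j^\tau$ are polynomials in $\tau$. The ring
$\widehat Q/(\Phi^0_j)$ is the completed local ring of the canonical
cover $\widetilde X$.

Take $D\in|-K_X|$ as in Theorem~\ref{elephant}. Then $(X,D)$ is plt, so
the preimage of $D$ in $\widetilde X$ is a Gorenstein klt surface, that
is, it is smooth or Du Val. It is cut out by a semi-invariant
$h\in\widehat Q$ that has the character of a generator of
$\omega_{\widetilde X}$.

We claim that $\widehat Q/(\Phi^\tau_j,h)$ is smooth or Du Val for
general $\tau$. Indeed, at $\tau=0$ the ideal has $m-2$ generators,
$m-3$ of which have independent linear parts. Lift them to the family
and use these $m-3$ to eliminate variables, after inverting a
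polynomial in $\tau$ that does not vanish at $0$. Our ring becomes a
quotient of $\CC[[z_1,z_2,z_3]]/(\phi_\tau)$, where $\phi_0$ is smooth
or Du Val. This is an open condition on a finite jet, so it holds for
general $\tau$. Then $\CC[[z]]/(\phi_\tau)$ is a two-dimensional
domain. Our ring has dimension at least two, so it is equal to this
domain, which proves the claim. The same argument shows that the
conclusion persists when $h$ is changed in high order and the
$\Phi_j^\tau$ are replaced by equations of a threefold that agree with
them to high order.

Fix a general $\tau$ and apply Proposition~\ref{algebraize} with
$n\gg0$. We get a plt blow-up $(Y_1,S)\to(X_1\ni P_1)$ of type
$(S,\Delta,L)$ with non-degenerate local equations. A semi-invariant
algebraic approximation of $h$ cuts out a smooth or Du Val surface on
the canonical cover $\widetilde X_1$. Let $D_1\ni P_1$ be its image in
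$X_1$. By Inversion of Adjunction $(X_1,D_1)$ is plt. The divisor
$K_{X_1}+D_1$ is Cartier, because $h$ has the character of a generator
of $\omega_{\widetilde X_1}$. Hence, for every divisor $E$ with center
$P_1$,
$$
A(E;X_1)>A(E;X_1,D_1)\ge1.
$$
Proposition~\ref{formula}(ii), applied to $Y_1$, now gives
$\delta_p>1$ for all $p$ over $o$.
\end{proof}

The next corollary completes the description begun in
\cite[3.9]{Pro}.

\begin{corollary}
\label{duval}
Let $S$ be a Del Pezzo surface with at worst Du Val singularities. Then
$(S,0)$ is the exceptional divisor of a plt blow-up of a terminal
singularity if and only if $-K_S\equiv qH$ for a Weil divisor $H$ and
an integer $q\ge2$.
\end{corollary}
\begin{proof}
The condition is equivalent to the existence of a polarization with
$a>1$, so it is necessary. Take such a polarization. All the groups
$G_p$ lie in $SL_2(\CC)$, so (i) holds. At a point that is not special,
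$w_1+w_2$ is a positive integer. At a special point the function
$x_1x_2x_3/f$ is $\Gamma_p$-invariant, so $w_1+w_2+w_3-w(f)$ is an
integer. It is positive because $(\CC^3,\Sigma_p)$ is plt. Since
$w(\MMM_p)\le w(f)$ and $aw_s>0$, we get $\delta_p>1$ in both cases.
\end{proof}

Prokhorov's problem also asks about canonical and $\epsilon$-lt
singularities. There is no restriction in these cases, since the cone
$C(-K_S-\Delta)$ is Gorenstein and canonical. This cone is usually not
an isolated singularity, but isolatedness is no restriction either.

\begin{corollary}
Every projective log Del Pezzo surface with standard coefficients is
the exceptional divisor of a crepant plt blow-up of an isolated
Gorenstein canonical singularity.
\end{corollary}
\begin{proof}
For $L=-(K_S+\Delta)$ we have $a=r=1$ and $H_p=G_p\cap SL_2(\CC)$.
Apply Lemmas~\ref{isolated} and \ref{rees}.
\end{proof}

\begin{example}
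\label{cubic}
Let $S=\PP^2$ and $\Delta=(1-1/m)C$, where $C$ is a smooth cubic. Then
$K_S+C$ is a non-klt $1$-complement and $-m(K_S+\Delta)$ has degree
$3$. So the necessary conditions of \cite[3.3, 3.7]{Pro} hold for all
$m\ge2$. However, the pair comes from a terminal singularity only for
$m=2$.

Indeed, let $L$ have degree $\ell$ and coefficient $c/m$ along $C$.
Then $\ell\equiv3c/m$ modulo $\ZZ$ and $a\ell=3/m$. If $m=3$, then
$\ell$ is an integer and $a\le1$. If $m>3$ and $a>1$, then $0<\ell<1$,
and $j=m-3$ gives
$$
\delta(C)\le 1-\frac3m+a\ell=1.
$$
If $m=2$, we take $\ell=1/2$. Then $a=3$ and $\delta(L)=2$.
\end{example}

\begin{example}
\label{drop}
Let $S=\PP(1,14,85)$, $\Delta=0$ and $L=\OOO(10)$, so that $a=10$. The
cone is $\CC^3/\ZZ_{10}(1,4,5)$. It is singular along two curves and
has a crepant divisor over the vertex. Nevertheless this type comes
from a terminal singularity.

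Both singular points of $S$ are special. The singularities $\CC^2/H_p$
are of types $A_4$ and $A_1$, so (i) holds. The groups $\Gamma_p$ act
on $(x_1,x_2,x_3,s)$ as $\ZZ_{17}(1,14,3,15)$ and $\ZZ_7(1,1,1,2)$. At
both points $s\in\MMM_p$, so
$$
\varphi(w)\ge w_1+w_2+w_3+9w_s.
$$
At the first point $w_2+w_3\ge1$, and at the second all entries of $w$
are at least $1/7$. Hence $\delta(L)>1$. The crepant divisor of the
cone corresponds to $w=\frac1{17}(8,10,7,1)$. It disappears in the
deformation, because $s$ is the only monomial of least weight. The
threefold $Y$ has the non-canonical point $\CC^3/\ZZ_7(1,1,1)$.
\end{example}

\end{document}
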